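\documentclass[pre,aps,twocolumn]{revtex4}
\usepackage{amsmath,amssymb,amsfonts}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\Lk}{\mathrm{Lk}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newenvironment{pf}{\par\noindent{\it Proof.}\ }{\hfill$\square$\par\medskip}

\begin{document}

\title{A Winding Law for Connecting Sets in Any Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Numerical studies indicate that strange attractors wind around connecting curves. We prove an exact winding law for differential dynamical systems of every dimension $n$. The axis of rotation is the set on which the velocity and its first $n-2$ time derivatives are linearly dependent. For $n=3$ this set consists of the connecting curves. Every periodic orbit that avoids the set links it a positive number of times, and the linking number is half the number of zeros of $n-1$ Hankel determinants along the orbit. We also extend the selection rule for connecting curves to connecting sets of all dimensions. For $n\ge4$ the curves alone do not suffice: there are systems with a strange attractor and no connecting curves.
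\end{abstract}

\maketitle

\section{Introduction}

The trajectories of an autonomous system $\dot x_i=f_i(x_1,\dots,x_n)$ are hard to find, but some sets that constrain them can be read directly from the vector field. The simplest is the set of fixed points. In the plane, Poincar\'e's index theorem forces every periodic orbit to surround a fixed point. In three or more dimensions an orbit cannot surround a point, and a larger set is needed.

Gilmore {\it et al.}~\cite{Gilmore10} proposed the connecting curves for this role. These are the curves on which the acceleration is parallel to the velocity, known in fluid mechanics as vortex core lines~\cite{Roth98}. Byrne, Cebral and Gilmore~\cite{Byrne13} studied them in differential dynamical systems of higher dimension. They gave the selection rule that $n-2\kappa$ curves pass through a fixed point with $\kappa$ pairs of complex eigenvalues, and they computed examples for $n=3,4,5$. Hofmann and Sadlo~\cite{Hofmann19} later replaced parallelism by linear dependence in order to extract vortex core manifolds of higher dimension. Guan and Xie~\cite{Guan21} used connecting curves to search for hidden attractors. In these works the evidence for winding is local or numerical. We know of no earlier theorem that forces a distant orbit to wind around such a set, even for $n=3$.

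Here we prove such a theorem for every smooth differential dynamical system. It identifies the set around which the flow turns, shows that the sense of rotation is the same for all periodic orbits, and counts their turns exactly. For $n=2$ it reduces to Poincar\'e's theorem for this class of systems. For $n=3$ the set consists of the connecting curves. For $n\ge4$ it is larger, and we show that it cannot be replaced by the curves.

The proof uses the fact that Hankel determinants of derivatives obey the Toda equation. Kodama and Ye~\cite{Kodama98} showed that the total number of zeros of these determinants is a topological quantity for sums of real exponentials. Casian and Kodama~\cite{Casian07} studied such counts for other Toda lattices, including the nilpotent ones. We show that for an arbitrary smooth signal the same total measures winding around a connecting set.

Section~\ref{sec:sets} defines the connecting sets and gives their selection rule. The winding law and its consequences are in Sec.~\ref{sec:dds}. Sections~\ref{sec:3D}, \ref{sec:4D} and \ref{sec:5D} treat three, four and five dimensions, and Sec.~\ref{sec:conc} is a summary. The longer proofs are in the Appendices. Throughout, smooth means $C^\infty$.

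\section{Connecting Sets}
\label{sec:sets}

Let ${\bf f}^{(0)}={\bf f}$ and ${\bf f}^{(j+1)}=({\bf f}\cdot\nabla){\bf f}^{(j)}$ be the velocity and its successive time derivatives. The $k$th connecting set is
\begin{equation}
\CC_k=\{{\bf x}:\ {\bf f}^{(0)}\wedge\cdots\wedge{\bf f}^{(k)}=0\}.
\end{equation}
These closed sets increase with $k$, and the expected dimension of $\CC_k$ is $k$. The fixed points form $\CC_0$. The set $\CC_1$ solves $J{\bf f}=\lambda{\bf f}$, where $J$ is the jacobian, and consists of the connecting curves and the fixed points. The set $\CC_{n-1}$ is the flow curvature manifold of Ginoux~\cite{Ginoux09}. We call
\[
\CC=\CC_{n-2}
\]
the {\it core set}.

\begin{theorem}[Selection rule]
\label{th:sel}
Suppose that at a fixed point $J$ has distinct nonzero eigenvalues, with $\kappa$ complex conjugate pairs. Let $S_k$ be the union of its real invariant subspaces of dimension at most $k$, and let $1\le k<n$.

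Then $\CC_k$ approaches the fixed point only along directions in $S_k$. In a sufficiently short and narrow cone around any direction in $S_k\setminus S_{k-1}$, it is a single smooth $k$-dimensional sheet. This sheet is tangent to the invariant $k$-plane containing the direction. The numbers $\nu_k$ of these planes are given by
\begin{equation}
\sum_{k=0}^n\nu_ks^k=(1+s)^{n-2\kappa}(1+s^2)^\kappa .
\label{eq:sel}
\end{equation}
\end{theorem}

\begin{pf}
Place the fixed point at the origin and write ${\bf x}=\rho\xi$ with $|\xi|=1$. The matrix $\rho^{-1}({\bf f}^{(0)},\dots,{\bf f}^{(k)})$ extends smoothly to $\rho=0$, where it equals $(J\xi,\dots,J^{k+1}\xi)$. This has rank at most $k$ exactly when $\xi\in S_k$, which proves the first claim.

If $\xi\in S_k\setminus S_{k-1}$, the rank is $k$ and the image is an invariant plane $E$ containing $\xi$. The kernel is spanned by the coefficient vector of the characteristic polynomial $\chi_E$ of $J|_E$. Matrices of rank $k$ form a manifold of codimension $n-k$, and the derivative of our matrix normal to this manifold is
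\[
\eta\mapsto J\chi_E(J)\eta \pmod E .
\]
This map is onto $\R^n/E$, because the remaining eigenvalues are nonzero and are not roots of $\chi_E$. It vanishes on $\xi$, so it is still onto when restricted to $\eta\perp\xi$. The implicit function theorem now gives the sheet.

Finally, an invariant plane is a sum of real eigenlines and of planes belonging to complex pairs. This gives Eq.~(\ref{eq:sel}).
\end{pf}

We say that $\CC_k$ has $\nu_k$ branches at the fixed point, although for $k\ge2$ the branches may join one another near $S_{k-1}$. The rule of Ref.~\cite{Byrne13} is $\nu_1=n-2\kappa$, which can be zero. For the core set,
\begin{equation}
\nu_{n-2}=\binom{n-2\kappa}{2}+\kappa\ \ge1 .
\label{eq:nu}
\end{equation}
The core set is therefore attached to every such fixed point.

\section{Differential Dynamical Systems}
\label{sec:dds}

We now consider systems of the form
\begin{equation}
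\dot x_1=x_2,\ \ \dots,\ \ \dot x_{n-1}=x_n,\ \ \dot x_n=F({\bf x}),
\label{eq:dds}
\end{equation}
where $F$ is any smooth function on $\R^n$.

\subsection{Hankel Determinants}

Put $y=\dot x_1$ and let $y_i$ be the $i$th time derivative of $y$. Each $y_i$ is a smooth function on phase space, and ${\bf f}^{(j)}=(y_j,\dots,y_{j+n-1})^T$. Define $\tau_0=1$ and
\begin{equation}
\tau_j=\det\,(y_{r+s})_{0\le r,s<j}.
\end{equation}
Thus $\tau_1=y$ and $\tau_2=y\ddot y-\dot y^2$. For any smooth function $y(t)$, the Desnanot--Jacobi identity gives the Toda equation~\cite{Kodama98}
\begin{equation}
\tau_{j-1}\tau_{j+1}=\tau_j\ddot\tau_j-\dot\tau_j^{\,2},\qquad j\ge1 .
\label{eq:toda}
\end{equation}

\begin{lemma}
\label{lem:rank}
The first $n-1$ columns of $H=(y_{r+s})_{0\le r,s<n}$ are dependent if and only if $\tau_{n-1}=\tau_n=0$. These two equations therefore define $\CC$.
\end{lemma}

\begin{pf}
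Dependence makes both determinants vanish. Suppose instead that the columns are independent and $\tau_n=0$. Then $H$ has rank $n-1$, and its null vector $v$ has nonzero last entry $v_n$. Since $H$ is symmetric, its adjugate is $c\,vv^T$ with $c\ne0$. Hence $\tau_{n-1}=c\,v_n^2\ne0$.
\end{pf}

Where $\tau_{n-2}\ne0$, Eq.~(\ref{eq:toda}) shows that $\CC$ is also defined by $\tau_{n-1}=\dot\tau_{n-1}=0$. We call such a point of $\CC$ {\it regular} if these two functions have independent gradients there. Near a regular point $\CC$ is a manifold of codimension two. A small loop around it is {\it positive} if $\dot\tau_{n-1}+i\tau_{n-1}$ turns once counterclockwise along the loop.

For $n\ge3$ and generic $F$, the points of $\CC$ that are not regular lie in submanifolds of codimension at least three (Appendix 2). The results below do not assume genericity.

\subsection{Counting Zeros}

Several determinants may vanish at the same instant. A {\it block} $(a,d)$, with $a\ge0$ and $d\ge2$, occurs at time $t$ if
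\[
\tau_a\ne0,\quad \tau_{a+1}=\cdots=\tau_{a+d-1}=0,\quad \tau_{a+d}\ne0
\]
at that time.

\begin{lemma}
\label{lem:order}
At a block $(a,d)$ of any smooth function $y(t)$, the determinant $\tau_{a+j}$ vanishes to order exactly $j(d-j)$ for $0\le j\le d$.
\end{lemma}

\begin{pf}
For $\tau=ct^e$ we have $\tau\ddot\tau-\dot\tau^2=-ec^2t^{2e-2}$. Apply this first to the highest terms in Eq.~(\ref{eq:toda}). By induction, if $y$ is a polynomial of degree $m$, then $\tau_j$ is a nonzero polynomial with
\begin{equation}
\deg\tau_j=j(m+1-j),\qquad 0\le j\le m+1 .
\label{eq:deg}
\end{equation}
The lemma involves finitely many derivatives of $y$ at one instant, so we may take $y$ to be a polynomial of high degree. The orders $o_j$ of the $\tau_{a+j}$ are then finite. The lowest terms in Eq.~(\ref{eq:toda}) give $o_{j-1}+o_{j+1}=2o_j-2$ for $0<j<d$. With $o_0=o_d=0$, the only solution is $o_j=j(d-j)$.
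\end{pf}

Consider a finite trajectory segment that avoids $\CC$. By Lemma~\ref{lem:rank}, every zero of $\tau_1,\dots,\tau_{n-1}$ belongs to a block with $a+d\le n$. By Lemma~\ref{lem:order}, there are finitely many such blocks on the segment. Summing over them, we define
\begin{equation}
N=\sum_{\rm blocks}\lfloor d^2/4\rfloor .
\label{eq:N}
\end{equation}
Simple zeros are the blocks with $d=2$. When all zeros are simple, $N=N_1+\cdots+N_{n-1}$, where $N_j$ is the number of zeros of $\tau_j$.

\subsection{The Winding Law}

\begin{theorem}
\label{th:main}
For every system (\ref{eq:dds}) with $n\ge2$ there is a smooth angle $\Theta:\R^n\setminus\CC\to\R/2\pi\mathbb{Z}$ with the following properties.

(a) $\Theta$ increases by $2\pi$ along a small positive loop around any regular point of $\CC$.

(b) Let a trajectory segment avoid $\CC$, with $\tau_1,\dots,\tau_{n-1}$ nonzero at its ends. The change $\Delta\Theta$ along it satisfies
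\begin{equation}
|\Delta\Theta-\pi N|\le \pi b_n,\qquad b_n=\tfrac12(n-1)(n+2).
\label{eq:law}
\end{equation}

(c) Let $\gamma$ be a periodic orbit that avoids $\CC$, on which $x_1$ has $p$ local maxima per period. With $N$ counted over one period,
\begin{equation}
\Lk(\gamma,\CC):=\frac1{2\pi}\oint_\gamma d\Theta=\frac N2\ \ge\ p\ \ge\ 1 .
\label{eq:link}
\end{equation}
\end{theorem}

Parts (a) and (b) are proved in Appendix 1. For part (c), apply (b) to $M$ periods, divide by $M$, and let $M\to\infty$. The inequality holds because each of the $2p$ extrema of $x_1$ is a zero of $\tau_1$.

The integer in Eq.~(\ref{eq:link}) is a linking number in the usual sense. Since it is not zero, Stokes' theorem shows that $\CC$ pierces every compact oriented surface bounded by $\gamma$. If the surface meets $\CC$ transversally and only at regular points, then by (a) the signed number of intersections is exactly $N/2$. This number can be found from the signal $x_1(t)$ alone, without knowing $F$ or locating $\CC$.

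The constant in Eq.~(\ref{eq:law}) depends neither on $F$ nor on the length of the segment. By continuity, every segment that avoids $\CC$ satisfies
\begin{equation}
\Delta\Theta\ge-\pi b_n .
\label{eq:back}
\end{equation}
No such trajectory can unwind by more than $b_n/2$ turns.

\subsection{Attractors and Poincar\'e Sections}

\begin{corollary}
\label{cor:attr}
(i) A trajectory that is bounded for $t\ge0$ either meets $\CC$, or converges to a fixed point, or has $\Delta\Theta\to+\infty$.

(ii) A simply connected open set disjoint from $\CC$ contains no nonempty compact invariant set.

(iii) Every compact invariant set $K$ disjoint from $\CC$ has a Poincar\'e section that is transverse to the flow and meets all trajectories in $K$. Each periodic orbit $\gamma\subset K$ crosses it exactly $\Lk(\gamma,\CC)$ times per period.
\end{corollary}

\begin{pf}
(i) Suppose the trajectory avoids $\CC$. If $N\to\infty$, use Eq.~(\ref{eq:law}). Otherwise $y$ eventually has one sign, so $x_1$ converges. All time derivatives of $x_1$ are bounded, and a convergent function with bounded second derivative has first derivative tending to zero. Thus $x_2,\dots,x_n$ and $F$ tend to zero in turn, and the limit is a fixed point.

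(ii) A compact invariant subset would contain no fixed point, since fixed points lie in $\CC$. The angle $\Theta$ would have a bounded real branch on it, contradicting (i).

(iii) We use Schwartzman's averaging argument~\cite{Schwartzman57}. Let $\Delta({\bf x},t)$ be the change of $\Theta$ in time $t$ starting from ${\bf x}$. By (i), each ${\bf x}\in K$ has a time at which $\Delta>1+\pi b_n$, and the same time works for nearby points. Compactness and Eq.~(\ref{eq:back}) give a single $T$ with $\Delta({\bf x},T)>1$ on $K$. Near $K$, set
\[
\Theta_K({\bf x})=\Theta({\bf x})+\frac1T\int_0^T\Delta({\bf x},t)\,dt .
\]
Then $\dot\Theta_K=\Delta({\bf x},T)/T>0$, and $\Theta_K-\Theta$ is real and single valued. The level set $\Theta_K=0$ is the required section.
\end{pf}

\subsection{Orbits Born in Hopf Bifurcations}

For a signal $y=\sum_r c_re^{ir\omega t}$, the Cauchy--Binet formula gives
\begin{equation}
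\tau_j=\sum_{|S|=j}\ \prod_{r\in S}c_re^{ir\omega t}
\prod_{\substack{r,r'\in S\\ r<r'}}[i\omega(r-r')]^2 .
\label{eq:cb}
\end{equation}
On a periodic orbit $c_0=0$, so $S$ runs over sets of nonzero integers.

Suppose that a simple pair of eigenvalues crosses the imaginary axis transversally, with no other eigenvalue on that axis. The bifurcating orbits depend smoothly on their amplitude $\epsilon$. In their Taylor expansion, the coefficient of $\epsilon^m$ is a trigonometric polynomial of degree at most $m$ in $\phi=\omega t$~\cite{Golubitsky85}. Hence $c_r=\beta_r\epsilon^r+O(\epsilon^{r+1})$ for $r\ge1$.

\begin{corollary}
\label{cor:hopf}
Let $q=\lfloor n/2\rfloor$ and suppose that $\beta_1,\dots,\beta_q\ne0$. For small $\epsilon>0$ the orbit avoids $\CC$, and $\Lk=q(q+1)/2$.
\end{corollary}

\begin{pf}
The lowest power of $\epsilon$ in Eq.~(\ref{eq:cb}) comes from the sets that minimize $\sum_{r\in S}|r|$. For $j=2s<n$ the only such set is $\{\pm1,\dots,\pm s\}$. It contributes a nonzero constant, so $N_{2s}=0$. For $j=2s-1<n$ there are two sets, obtained by deleting $s$ or $-s$. Together they give a nonzero multiple of ${\rm Re}(\beta_se^{is\phi})$, so $\tau_{2s-1}$ has $2s$ simple zeros. On $\CC$ we have $\tau_{n-1}=\dot\tau_{n-1}=0$, so the orbit avoids $\CC$. Finally, $N/2=1+2+\cdots+q$.
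\end{pf}

\section{Three Dimensions}
\label{sec:3D}

In coordinates $(x,y,z)$ we have $\tau_1=y$ and $\tau_2=yF-z^2$, and the core set is $\CC_1$. Every periodic orbit either meets the connecting curves or links them. If its zeros are simple,
\begin{equation}
\Lk=p+\tfrac12\,\#\{t:\ yF=z^2\}.
\end{equation}
The minimum value $\Lk=p$ occurs exactly when $yF<z^2$ along the whole orbit. A knot has at least as many maxima of $x$ as its bridge number, so $\Lk$ is at least the bridge number. In particular, a knotted orbit that avoids the curves links them at least twice.

Corollary~\ref{cor:attr} also applies when there are no fixed points. A hidden attractor of such a system must meet or encircle $\CC_1$.

As an illustration, take $y=\cos t+\alpha\cos2t$ with $\alpha>0$. The curve $(x,y,z)$ is embedded, so it is an orbit for some smooth $F$. Here
\[
\tau_2=-1-4\alpha^2-\alpha\,(2\cos^3t+3\cos t).
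\]
The pair $(N_1,N_2)$ is $(2,0)$ for $\alpha<1/4$, is $(2,2)$ for $1/4<\alpha<1$, and is $(4,0)$ for $\alpha>1$. At $\alpha=1/4$ the orbit meets $\CC_1$ and $\Lk$ jumps from one to two. At $\alpha=1$ two zeros pass from $\tau_2$ to $\tau_1$. The signal $x$ gains a second maximum, but $\Lk$ does not change.

Reference~\cite{Byrne13} studies the system with $F=x^2-R+Ay+By^2z$. On $\CC_1$, the condition $y=0$ forces $z=F=0$, so it holds only at fixed points. A direct calculation gives
\[
\det\frac{\partial(\tau_2,\dot\tau_2)}{\partial(R,x)}=-2y^3 .
\]
Fix $A$ and $B$. By Sard's theorem for semialgebraic maps, every point of $\CC_1$ other than the fixed points is regular, except at finitely many values of $R$. At all other values, Eq.~(\ref{eq:link}) gives the signed number of strands that thread any periodic orbit disjoint from the curves.

The differential form of the equations is essential.

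\begin{theorem}
\label{th:3D}
There is a smooth vector field on $\R^3$, not of the form (\ref{eq:dds}), that has a periodic orbit and for which $\CC_1$ is empty.
\end{theorem}

The proof is in Appendix 3.

\section{Four Dimensions}
\label{sec:4D}

For $n=4$ the core set is generically a surface away from a set of lower dimension. By Eq.~(\ref{eq:nu}), it has six, two and two branches at fixed points with $\kappa=0,1,2$. The last case is the hypervortex of Ref.~\cite{Byrne13}, which no connecting curve can reach.

A linear hypervortex provides a check on Eq.~(\ref{eq:link}). Let the eigenvalues be $\pm i\omega_1$ and $\pm i\omega_2$, where $\omega_1,\omega_2$ are distinct coprime positive integers. Then $\CC_1$ is the origin and $\CC$ is the union of the two planes of rotation. For $y=\cos\omega_1t+\epsilon\cos\omega_2t$ with $\epsilon$ small and nonzero, Eq.~(\ref{eq:cb}) gives $(N_1,N_2,N_3)=(2\omega_1,0,2\omega_2)$. Thus $\Lk=\omega_1+\omega_2$. The orbit does indeed turn $\omega_1$ times around one plane and $\omega_2$ times around the other.

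Next take $F=x^2-R+Ay+Bz+Cu^3$ from Ref.~\cite{Byrne13}, with $R>0$. At $x_f=\sqrt R$ the characteristic polynomial is
\[
\chi(\lambda)=\lambda^4-B\lambda^2-A\lambda-2x_f .
\]
For $A=0$ it has two nonzero real roots and a pair $\pm i\omega$. This pair crosses the axis with $d\lambda/dA=-\frac12(B^2+8x_f)^{-1/2}$, so a Hopf bifurcation occurs. If $x-x_f=\epsilon\cos\phi+O(\epsilon^2)$, the term $x^2$ generates the second harmonic
\begin{equation}
\epsilon^2\,{\rm Re}\,\frac{e^{2i\phi}}{2\chi(2i\omega)} .
\label{eq:harm}
\end{equation}
Hence $\beta_2\ne0$. By Corollary~\ref{cor:hopf}, the newborn orbit links the core set three times, although $x$ has only one maximum per period.

For generic $F$ the sets $\CC_k$ with $k<n-2$ have codimension at least three, so no orbit can link them. Connecting curves can even be absent altogether.

\begin{theorem}
\label{th:none}
For every $n\ge4$ there is a smooth $F$ for which the system (\ref{eq:dds}) has a hyperbolic strange attractor and $\CC_1$ is empty.
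\end{theorem}

The construction is in Appendix 3. By Corollary~\ref{cor:attr}, this attractor still meets or encircles the core set.

\section{Five Dimensions}
\label{sec:5D}

For $n=5$ the regular part of the core set is three-dimensional, and the winding is counted by $\tau_1,\dots,\tau_4$. There are ten, four and two branches at fixed points with $\kappa=0,1,2$.

The system of Ref.~\cite{Byrne13} has $F=x^2-R+Ay+Bz+Cu+Dw^3$. At $x_f=\pm\sqrt R$,
\[
\chi(\lambda)=\lambda^5-C\lambda^3-B\lambda^2-A\lambda-2x_f .
\]
Suppose $Bx_f>0$. A root $i\omega$ occurs exactly when $\omega^2=2x_f/B$ and $A=\omega^4+C\omega^2$, so at this value of $A$ there is just one imaginary pair. Since ${\rm Re}[\chi'(i\omega)/(i\omega)]=-2B\ne0$, the pair is simple and crosses the axis transversally as $A$ varies. Equation~(\ref{eq:harm}) holds again, and the newborn orbit has $\Lk=3$.

\section{Conclusions}
\label{sec:conc}

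A differential dynamical system rotates around its core set $\CC_{n-2}$. Along any trajectory that avoids this set, the number of half turns equals the weighted number of zeros of $\tau_1,\dots,\tau_{n-1}$, up to an error that depends only on $n$. For periodic orbits the count is exact and positive. Compact invariant sets that avoid the core set have global Poincar\'e sections.

\begin{table}[b]
\caption{Numbers of connecting curves ($\nu_1$) and of core set branches ($\nu_{n-2}$) at a fixed point, and linking numbers of the Hopf orbits in Corollary~\ref{cor:hopf}.\label{tab:sum}}
\[
\begin{array}{c|c|c|c|c}
n&\kappa&\nu_1&\nu_{n-2}&\Lk\\ \hline
3&0,1&3,1&3,1&1\\
4&0,1,2&4,2,0&6,2,2&3\\
5&0,1,2&5,3,1&10,4,2&3
\end{array}
\]
\end{table}

For three-dimensional differential systems this proves the organizing role proposed for connecting curves in Refs.~\cite{Gilmore10,Byrne13}. Theorems~\ref{th:3D} and \ref{th:none} show that the curves can lose this role if either the differential form or the restriction to three dimensions is dropped. Table~\ref{tab:sum} compares the curves with the core set.

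Two limits should be noted. First, the winding law concerns segments that avoid $\CC$. For generic $F$, the trajectories that meet $\CC$ fill a set of zero Lebesgue measure, but an attractor may contain some of them. Second, the function $F$ in Theorem~\ref{th:none} is not a polynomial. We have not decided whether the polynomial families of Ref.~\cite{Byrne13} contain similar examples.

\section{Appendix 1}

We prove parts (a) and (b) of Theorem~\ref{th:main}. The angle is built on the space $\R^{2n-2}$ of vectors $Y=(y_0,\dots,y_{2n-3})$ and then pulled back by the map ${\bf x}\mapsto Y({\bf x})$. Every $Y$ is the list of derivatives of some function at one instant, so Lemmas~\ref{lem:rank} and \ref{lem:order} apply to it.

Let $\DD$ be the set of $Y$ for which the first $n-1$ columns of $H$ are dependent, and let $X=\R^{2n-2}\setminus\DD$. The core set is the preimage of $\DD$. Put
\begin{equation}
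u_j=\dot\tau_j+i\tau_j,\qquad U=u_1u_2\cdots u_{n-1}.
\end{equation}
Then $U$ is a complex polynomial in $Y$ of degree $n(n-1)/2$. Let $\Sigma$ be its zero set in $X$. We will show that $\arg U$ does not wind around $\Sigma$, and obtain $\Theta$ by smoothing it.

Expanding $\tau_{a+1}$ in its last entry and differentiating $l$ times gives
\begin{equation}
\tau_{a+1}^{(l)}=\tau_a\,y_{2a+l}+P_{a,l}(y_0,\dots,y_{2a+l-1}),
\label{eq:tri}
\end{equation}
where $P_{a,l}$ is a polynomial.

\medskip\noindent{\it Step 1: The structure of $\Sigma$.}
For $Y\in X$, let $I$ be the set of indices $j<n$ with $\tau_j=0$. By Lemma~\ref{lem:order}, a block $(a,d)$ imposes the $d-1$ equations $\tau_{a+1}^{(l)}=0$, $0\le l\le d-2$. By Eq.~(\ref{eq:tri}), these express $y_{2a},\dots,y_{2a+d-2}$ in terms of earlier coordinates. Different blocks determine different coordinates. The points with a given $I$ therefore lie in a submanifold of codimension $|I|$.

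Lemma~\ref{lem:order} also shows that $U=0$ exactly when some block has $d\ge3$. Hence $\Sigma$ consists of the sets $\Sigma_j$ on which $I=\{j,j+1\}$, $1\le j\le n-2$, and of a remainder contained in finitely many submanifolds of codimension at least three. By Eqs.~(\ref{eq:toda}) and (\ref{eq:tri}), $\Sigma_j$ is a submanifold of codimension two, with transverse coordinates $(\tau_j,\dot\tau_j)$.

\medskip\noindent{\it Step 2: Cancellation.}
Equation~(\ref{eq:toda}) and its time derivative read
\begin{align*}
\tau_{j-1}\tau_{j+1}&=\ddot\tau_j\,\tau_j-\dot\tau_j^{\,2},\\
\tau_{j-1}\dot\tau_{j+1}+\dot\tau_{j-1}\tau_{j+1}&=\tau_j^{(3)}\tau_j-\ddot\tau_j\,\dot\tau_j .
\end{align*}
On $\Sigma_j$ the number $c=\ddot\tau_j/\tau_{j-1}$ is nonzero, by Lemma~\ref{lem:order} with $d=3$. To first order in the transverse coordinates,
\begin{equation}
\begin{pmatrix}\tau_{j+1}\\ \dot\tau_{j+1}\end{pmatrix}
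=\begin{pmatrix}c&0\\ c'&-c\end{pmatrix}
\begin{pmatrix}\tau_j\\ \dot\tau_j\end{pmatrix}
\end{equation}
for some $c'$. The determinant is $-c^2<0$. So $u_j$ and $u_{j+1}$ wind in opposite senses along a small loop around $\Sigma_j$. The other factors of $U$ are nonzero on $\Sigma_j$, and the winding number of $U$ is zero.

Now let $\BB\subset X$ be an open ball. Any loop in $\BB\setminus\Sigma$ bounds a disk in $\BB$. In general position the disk misses the remainder and crosses the $\Sigma_j$ transversally at finitely many points. Each contributes zero to the winding. Thus $\arg U$ has a continuous real branch on $\BB\setminus\Sigma$.

\medskip\noindent{\it Step 3: Construction of $\Theta$.}
Since $\Sigma$ has codimension at least two, a given point of $\BB\setminus\Sigma$ is joined to almost every other by a straight segment that misses $\Sigma$. In particular $\BB\setminus\Sigma$ is connected, and the same is true for an intersection of two balls. On such a segment $U$ is a polynomial in one real variable with at most $n(n-1)/2$ linear factors. The argument of each factor changes by less than $\pi$. By continuity, the range of a branch of $\arg U$ on $\BB\setminus\Sigma$ has length at most $\pi n(n-1)/2$.

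Cover $X$ by a locally finite family of balls $\BB_\mu\subset X$, with a subordinate smooth partition of unity $\rho_\mu$. On each ball choose a branch $\theta_\mu$, and let $m_\mu$ be the midpoint of its range. On $X\setminus\Sigma$ define
\begin{equation}
\Theta=\arg U+h,\qquad h=\sum_\mu\rho_\mu\,(m_\mu-\theta_\mu).
\label{eq:Theta}
\end{equation}
The function $h$ is real and single valued, and $|h|\le\pi n(n-1)/4$. On $\BB_\sigma\setminus\Sigma$ we have
\[
\Theta=\sum_\mu\rho_\mu\,(m_\mu+\theta_\sigma-\theta_\mu)\pmod{2\pi}.
\]
Each difference $\theta_\sigma-\theta_\mu$ is constant on its connected domain. Therefore $\Theta$ extends smoothly to all of $X$.

\medskip\noindent{\it Step 4: Proof of (a).}
A small loop around a regular point is mapped into a ball in $\R^{2n-2}$ on which $\tau_{n-2}\ne0$. Move the image loop slightly so that it misses $\Sigma$. By Eq.~(\ref{eq:Theta}), $\Theta$ and $U$ then have the same winding number on it. For $n=2$ we have $U=u_{n-1}$. For $n\ge3$, the condition $\tau_{n-2}\ne0$ lets us apply Step 2, with $n-1$ in place of $n$, to the projection of the ball to $\R^{2n-4}$. This shows that $u_1\cdots u_{n-2}$ has winding number zero. In both cases $\Theta$ winds as $u_{n-1}$ does.

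\medskip\noindent{\it Step 5: Proof of (b) for simple zeros.}
We prove (b) for any smooth function $y(t)$ whose curve $Y(t)$ lies in $X$. If all zeros of $\tau_1,\dots,\tau_{n-1}$ are simple, this curve misses $\Sigma$. The angle $\arg u_j$ is a multiple of $\pi$ exactly at the zeros of $\tau_j$, and there
\[
\frac{d}{dt}\arg u_j=\frac{\dot\tau_j^{\,2}-\tau_j\ddot\tau_j}{\dot\tau_j^{\,2}+\tau_j^2}=1 .
\]
All crossings are upward, so $|\Delta\arg u_j-\pi N_j|<\pi$. Summing over $j$ and adding the change of $h$ gives
\[
|\Delta\Theta-\pi N|\le\pi(n-1)+\tfrac12\pi n(n-1)=\pi b_n .
\]

\medskip\noindent{\it Step 6: Multiple zeros.}
A sufficiently small smooth perturbation of $y$, supported away from the ends, leaves $\Delta\Theta$ unchanged. It is therefore enough to find one that splits each block into $\lfloor d^2/4\rfloor$ simple zeros.

We use the following theorem of Karlin and Szeg\H{o}~\cite{Karlin60}. The Wronskian of $j$ Hermite polynomials of consecutive degrees $m,\dots,m+j-1$ has no real zeros if $j$ is even. If $j$ is odd it has exactly $m$ real zeros, all simple.

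Let $g$ be the monic Hermite polynomial of degree $d-1$, and let $W_j$ be the determinant $\tau_j$ formed from $g$. The derivatives of $g$ are multiples of lower Hermite polynomials, so $W_j$ is a multiple of such a Wronskian with $m=d-j$. The total number of real zeros of $W_1,\dots,W_{d-1}$ is
\begin{equation}
\sum_{j<d,\ j\ {\rm odd}}(d-j)=\lfloor d^2/4\rfloor .
\label{eq:KS}
\end{equation}

Suppose the block $(a,d)$ occurs at $t=0$, with $\tau_{a+1}=c_1t^{d-1}+\cdots$. By Eq.~(\ref{eq:tri}) we can adjust $y_{2a}(0),\dots,y_{2a+d-2}(0)$, smoothly in a parameter $\epsilon$, so that
\[
\tau_{a+1}^{(l)}(0)=c_1\,\epsilon^{d-1-l}g^{(l)}(0),\qquad 0\le l\le d-2 .
\]
Do this for all blocks at $t=0$, in increasing order of $a$. Realize the adjustments by adding to $y$ a polynomial times a fixed cutoff equal to one near $t=0$. The perturbation vanishes at $\epsilon=0$.

The Taylor series of $\tau_{a+1}$ in $(t,\epsilon)$ now begins with the homogeneous polynomial $c_1\epsilon^{d-1}g(t/\epsilon)$. That of $\tau_a$ begins with a constant $c_0\ne0$. Both $\tau_{a+j}$ and $W_j$ satisfy Eq.~(\ref{eq:toda}), and $W_0,\dots,W_d$ are nonzero by Eq.~(\ref{eq:deg}). Comparing lowest homogeneous terms, we find by induction that the series of $\tau_{a+j}$ begins with
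\[
c_j\,\epsilon^{j(d-j)}W_j(t/\epsilon),\qquad c_{j+1}=c_j^2/c_{j-1}.
\]

By Eq.~(\ref{eq:deg}), $W_j$ has degree exactly $j(d-j)$. Hence, for $M$ large and $\delta$ small, this term dominates the remainder on $M\epsilon\le|t|\le\delta$, and $\tau_{a+j}$ has no zeros there. On $|s|\le M$, the function $\epsilon^{-j(d-j)}\tau_{a+j}(\epsilon s)$ converges in $C^1$ to $c_jW_j(s)$ as $\epsilon\to0^+$. So the zeros of $\tau_{a+j}$ near $t=0$ are simple and match the real zeros of $W_j$. Equation~(\ref{eq:KS}) gives the required total.

We make this perturbation at each of the finitely many instants at which a block occurs. Outside small neighborhoods of these instants the determinants are bounded away from zero, so no other zeros appear. Step 5 completes the proof. \hfill$\square$

\section{Appendix 2}

Let $n\ge3$. We show that, for a residual set of smooth $F$, the points of $\CC$ that are not regular lie in submanifolds of codimension at least three.

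The part of $\DD$ with $\tau_{n-2}\ne0$ is given by $\tau_{n-1}=\dot\tau_{n-1}=0$. It is a submanifold of codimension two by Eq.~(\ref{eq:tri}). At any other point of $\DD$ we have $\tau_{n-2}=\tau_{n-1}=\tau_n=0$. Represent such a point by a polynomial $y$ of high degree $m$. By Eq.~(\ref{eq:deg}), $\tau_{m+1}$ is a nonzero constant, so these three zeros lie in a block with $a\le n-3$ and $d\ge4$. Lemma~\ref{lem:order} places the point in the set
\[
\tau_a\ne0,\qquad \tau_{a+1}=\dot\tau_{a+1}=\ddot\tau_{a+1}=0,
\]
which is a submanifold of codimension three.

The components $y_0,\dots,y_{n-2}$ are phase space coordinates. For $0\le l\le n-2$, the component $y_{n-1+l}$ equals the $l$th differential of $F$ evaluated on $({\bf f},\dots,{\bf f})$, plus terms involving lower derivatives. Thus $Y$ is a submersion on the space of $(n-2)$-jets of $F$ wherever ${\bf f}\ne0$. The jets with ${\bf f}=0$ form a submanifold of codimension $n\ge3$. Thom's jet transversality theorem, applied to this submanifold and to the preimages of those above, proves the claim.

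\section{Appendix 3}

\noindent{\it Proof of Theorem~\ref{th:3D}.}
For small $\delta>0$ the closed curve
\[
\big((1+\delta\cos t)\cos2t,\ (1+\delta\cos t)\sin2t,\ \delta\sin t\big)
\]
is embedded and has nonzero curvature. Its Frenet frame is close to two full rotations, so it is a contractible loop in $SO(3)$. Extend the tangent vector to a field on a thin tube, where ${\bf f}\times J{\bf f}\ne0$.

The space of all pairs (vector ${\bf f}$, matrix $J$) with ${\bf f}\times J{\bf f}\ne0$ is homotopy equivalent to $SO(3)$. The pair defined on the tube therefore extends continuously to $\R^3$ within this space, if we do not require $J$ to be the jacobian of ${\bf f}$.

Fix ${\bf f}$, $J$ and a covector $\ell$. The set of vectors $w$ for which $J+w\otimes\ell$ satisfies the inequality is empty, or all of $\R^3$, or the complement of a line. Every component of this set has convex hull $\R^3$, which means that the condition is ample. Gromov's convex integration theorem~\cite{Eliashberg02} states that a formal solution of an open ample first-order condition can be replaced by a true solution, unchanged near a submanifold around which it is already one. We obtain a smooth field with ${\bf f}\times J{\bf f}\ne0$ everywhere and with the given curve as an orbit. \hfill$\square$

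\medskip\noindent{\it Proof of Theorem~\ref{th:none}.}
For $n\ge4$ the function $\tau_2=x_2x_4-x_3^2$ does not depend on $F$. It is a minor of $({\bf f},\dot{\bf f})$, so it vanishes on $\CC_1$. On any open set where $F\equiv1$, the last two rows of $({\bf f},\dot{\bf f})$ have determinant $-1$. Hence $\CC_1$ is empty whenever $F-1$ has compact support in $\{\tau_2<0\}$. It is enough to construct an attractor in this region and then set $F=1$ outside a neighborhood of it by a cutoff.

\medskip\noindent{\it Step 1: A tube.}
Start with the linear system $\dot{\bf x}=L{\bf x}$ of the form (\ref{eq:dds}) whose eigenvalues are $\pm i,\dots,\pm i\lfloor n/2\rfloor$, together with $0$ if $n$ is odd. Then $e^{2\pi L}=1$. The solution $x_1=\cos t$, with initial point ${\bf x}^0$, has $\tau_2=-1$.

Let $E$ be a hyperplane complementary to $L{\bf x}^0$, and put $m=n-1$. For bounded $\xi\in E$ and small $\epsilon$,
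\[
{\bf x}=e^{\phi L}({\bf x}^0+\epsilon\xi)
\]
defines coordinates $(\phi,\xi)$ on a tube inside $\{\tau_2<0\}$.

Let $e_n$ be the last coordinate vector, and let $v(\phi)$ be the projection of $e^{-\phi L}e_n$ to $E$ along $L{\bf x}^0$. The vectors $e_n,Le_n,\dots,L^{n-1}e_n$ span $\R^n$. We can therefore choose $0<\phi_1<\cdots<\phi_m<2\pi$ so that the vectors $v_k=v(\phi_k)$ form a basis of $E$. We use this basis to identify $E$ with Euclidean $\R^m$.

\medskip\noindent{\it Step 2: A return map.}
Following an idea of Newhouse, Ruelle and Takens~\cite{Newhouse78}, we construct a compactly supported diffeomorphism $\psi$ of $\R^m$ that has a hyperbolic strange attractor and whose derivative is close to the identity.

Plykin's map of a disk~\cite{Plykin74}, multiplied by a linear contraction, gives an orientation-preserving embedding of a closed ball into its interior with such an attractor. Any such embedding extends to the end $h_1$ of a compactly supported isotopy $h_s$ from the identity. Let $Q$ be a rotation through $2\pi/M$. Translate the isotopy so that its support lies in a ball $\BB$ whose images $Q^l\BB$, $0\le l<M$, are disjoint.

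Let $\psi'$ equal $Q^lh_{(l+1)/M}h_{l/M}^{-1}Q^{-l}$ on $Q^l\BB$, and the identity elsewhere. Let $\hat Q$ be the rotation through $(2\pi/M)\zeta(|\xi|/r)$ in the same plane as $Q$. Here $\zeta$ is a fixed cutoff equal to one on $[0,1]$, and all the balls lie in $|\xi|<r$. Then $\psi=\hat Q\psi'$ has compact support, its derivative is $1+O(1/M)$, and $\psi^M=h_1$ on $\BB$. Fix a large $M$.

Let $\Psi_k$ be the map whose first $k$ components are those of $\psi$ and whose other components are those of the identity. Its derivative is uniformly close to the identity, so it is a diffeomorphism. The map $\psi_k=\Psi_k\Psi_{k-1}^{-1}$ moves points only along $v_k$ and is increasing in that direction, and $\psi=\psi_m\circ\cdots\circ\psi_1$. Linear interpolation from the identity to $\psi_k$ is an isotopy. After a change of parameter, it exhibits $\psi_k$ as the time-one map of a field $g_k(s,\xi)v_k$, with $g_k$ compactly supported in $(0,1)\times\R^m$.

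\medskip\noindent{\it Step 3: The function $F$.}
On the tube put $F=(L{\bf x})_n+\epsilon G$, where
\[
G(\phi,\xi)=\frac1\delta\sum_k g_k\Big(\frac{\phi-\phi_k}{\delta},\xi\Big),\qquad \epsilon=\delta^2 .
\]
The equations of motion become
\[
(\dot\phi-1)L({\bf x}^0+\epsilon\xi)+\epsilon\dot\xi=\epsilon\,G\,e^{-\phi L}e_n .
\]
Thus $\dot\phi=1+O(\delta)$, and $\xi$ is constant outside the windows $\phi=\phi_k+\delta s$, $0\le s\le1$. In the $k$th window,
\[
d\xi/ds=g_k(s,\xi)\,v_k+O(\delta),
\]
where the error estimate also holds for first derivatives in $\xi$. The return map therefore converges to $\psi$ in $C^1$ as $\delta\to0$. Hyperbolic attractors persist under $C^1$-small perturbations. For small $\delta$ the flow has a hyperbolic strange attractor in the tube, as required. \hfill$\square$

\end{document}
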